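\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Alexander Denominators from a Commutator Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K14; Secondary 13J10, 13N10, 20F36}
\keywords{Symmetric-color quantum invariant, Alexander polynomial,
Burau representation, differential operator, Newton ring, Habiro ring}

\begin{document}
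\begin{abstract}
We give a short proof of Fang's theorem on Alexander denominators.
It states that, when the symmetric-color $\mathfrak{sl}_n$ invariants
of a knot are expanded at $q=1$ with the color kept free, order $m$ is
an integral polynomial divided by the $(n-1+2m)$th power of the
Alexander polynomial. The original proof passes through the rational
form of the Kontsevich integral. We use instead two braid relations
and a commutator estimate for differential operators. The same
estimate treats the Newton coefficients. We also shorten the proof of
Fang's Habiro boundary theorem.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\begingroup\small\tableofcontents\endgroup

\section{Introduction}\label{sec:introduction}

\subsection{Overview}

Each derivative of a rational function raises the order of its poles
by one. Quantum corrections to knot invariants behave similarly. The
colored Jones polynomials of a trefoil are the values, at
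$u=q^{2+2r}+q^{-2-2r}-2$, of a series that begins
\[
 \frac1{1+u}+\left(\frac2{(1+u)^3}-\frac2{1+u}\right)(q-1)+\cdots.
\]
Here $1+u$ is the Alexander polynomial, and one order in $q-1$ has
cost two more powers of it. Fang \cite{Fang26} proved that two powers
per order suffice for every knot and for the symmetric colors of every
$\mathfrak{sl}_n$.

We obtain these two powers from two derivatives. At order $m$, a
crossing is a Burau substitution composed with a differential operator
of order at most $2m$. Proving this requires no formula for the
crossing. A braid relation expresses the commutators of the order-$m$
term with the variables through earlier terms, and the bound follows
by induction.

Among the headline results of \cite{Fang26}, the Alexander denominator
theorem is our subject. We also include a short proof of the Habiro
boundary theorem. The other results of that paper are not considered.

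\subsection{Knot elements and Alexander denominators}

Put $R=\Z[q^{\pm1}]$, $\eta=q-1$, $\{j\}=q^j-q^{-j}$, and
\[
 x_r^{(n)}=q^{n+2r}+q^{-n-2r},\qquad
 B_k^{(n)}(X)=\prod_{i<k}(X-x_i^{(n)}).
\]
Fix $n\ge2$ and a zero-framed knot $K$. Let $J_r$ be its quantum
$\mathfrak{sl}_n$ invariant in the color
$\operatorname{Sym}^r(\mathbb C^n)$, normalized to one on the unknot.
The knot element is defined by the cyclotomic expansion
\cite[Theorem~1.1]{FZ26a}: there are unique $c_k\in R$ such that
\[
 F(X;q)=\sum_{k\ge0}c_k(q)B_k^{(n)}(X)
 \quad\text{satisfies}\quad F(x_r^{(n)};q)=J_r\qquad(r\ge0).
\]
Since $B_k^{(n)}(2+u)\in(u,\eta)^k$, the formulas
\[
 F(2+u;1+\eta)=\sum_{m\ge0}R_m(u)\eta^m,\qquad
 \sum_{k\ge0}c_k(1+\eta)u^k=\sum_{m\ge0}A_m(u)\eta^m
\]
define series $R_m,A_m\in\Z[[u]]$. Write the symmetric Alexander
polynomial, with $\Delta_K(1)=1$, as
$\Delta_K(z)=\delta_K(z+z^{-1}-2)$.

\begin{maintheorem}[Alexander denominators, {\cite[Section~1.6]{Fang26}}]
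\label{thm:main}
For every knot $K$, $n\ge2$, and $m\ge0$,
\begin{equation}\label{eq:main-bound}
 R_m,\ A_m\in\delta_K^{-(n-1+2m)}\Z[u],\qquad
 R_0=A_0=\delta_K^{-(n-1)}.
\end{equation}
For $m\ge1$,
\begin{equation}\label{eq:main-congruence}
 \delta_K^{n-1+2m}R_m\equiv\delta_K^{n-1+2m}A_m
 \pmod{\delta_K\Z[u]}.
\end{equation}
For the trefoil, and all $n$ and $m$, neither bound holds with a
smaller exponent.
\end{maintheorem}

The leading term belongs to the Melvin--Morton--Rozansky theorem
\cite{BNG96}. Rozansky \cite{Roz98} proved the bound on $R_m$ for
$n=2$ by expanding the explicit $R$-matrix around the Burau matrix;
see also \cite{GW26}. Gruen \cite{Gruen22} computed the symmetric
$\mathfrak{sl}_n$ matrix and obtained the exponent $n-1+2m$ for
positive and negative braid knots. For arbitrary knots, Fang starts
from Kricker's rationality theorem for the Kontsevich integral
\cite{Kricker00,Roz03}, applies the Lie algebra weight system, and
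counts edges of trivalent graphs. The later work of Fang and Zhou
\cite{FZ26b} treats all dominant colors. It uses braid traces and
differential operators at roots of unity other than one, and the
rational Kontsevich invariant at $q=1$.

Our proof uses neither the Kontsevich integral nor an expansion of the
universal $R$-matrix. Apart from the definition of $F$, it takes four
standard formulas as given: the Reshetikhin--Turaev trace formula,
the Burau formula for $\Delta_K$, MacMahon's identity, and, for
sharpness only, the Newton coefficients of the trefoil.

\subsection{The commutator estimate}

Suppose that a series of operators $T=\sum T_m\eta^m$ intertwines two
deformations of multiplication by the variables, both having
differential order at most $a$ at $\eta^a$. If the deformations begin
at $\eta^e$, then $T_m$ has order at most $(1+1/e)m$
(Lemma~\ref{lem:commutator}). We apply this twice. For a crossing,
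the deformations come from an auxiliary strand passing by, and $e=1$.
This gives the exponent $2m$. For the change from monomials to the
Newton basis, $e=2$. The resulting order $3m/2$ is smaller than $2m$,
which gives \eqref{eq:main-congruence}.

The plan of tracing a perturbed Burau operator with MacMahon's
identity is Rozansky's \cite{Roz98}. The stochastic form of the
fundamental crossing and the weights \eqref{eq:L} are familiar from
colored vertex models \cite{BW18}; for $n=2$, compare \cite{Bigelow14}.
Cabling was used for the leading term by Lin and Wang \cite{LW01} and
by Nagasaka \cite{Nagasaka26}, and the truncation in
Lemma~\ref{lem:cable} follows their reasoning. The intertwining
relations are entries of the $RLL$ relations \cite{FRT90}. Describing
a braiding by the automorphism it induces is the viewpoint of
\cite{KR05}, and it is applied to perturbed $\mathfrak{sl}_2$
invariants in \cite{Bosch26}. What we add is the deduction of the
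sharp order bounds from these relations by Lemma~\ref{lem:commutator}.

\subsection{Habiro boundaries}

For $n\ge0$, put $a_n=q^n+q^{-n}$ and
\[
 \C_n=\varprojlim_kR[X]/(B_k^{(n)}),\qquad
 \HH=\varprojlim_mR/((q;q)_m),\qquad
 (q;q)_m=\prod_{j=1}^m(1-q^j).
\]

\begin{maintheorem}[Habiro boundary, {\cite[Section~1.2]{Fang26}}]
\label{thm:boundary}
Let $n\ge0$ and $u=X-a_n$. Evaluation at $a_n$ defines a surjection
$\C_{n+2}\to\HH$, and $\C_n\simeq R\times_\HH\C_{n+2}$. Taylor
expansion in $u$ gives isomorphisms
\[
 \C_{n+2}/u^h\C_{n+2}\simeq\HH[u]/(u^h)\qquad(h\ge1).
\]
The $u$-adic completion of $\C_{n+2}$ is $\HH[[u]]$, and $\C_{n+2}$
embeds in it.
\end{maintheorem}

The exact sequence for $h=1$ and the fiber product argument in our
proof appear in \cite[Section~2]{Fang26}. Comparing two systems of
ideals for all $h$ at once removes the valuation estimates and the
successive lifts used there.

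\subsection{Organization}

Section~\ref{sec:operators} contains three general lemmas.
Section~\ref{sec:braid} constructs the crossing with a free color and
bounds its differential order. Section~\ref{sec:alexander} proves
Theorem~\ref{thm:main}. Section~\ref{sec:boundary}, which is
independent of the others, proves Theorem~\ref{thm:boundary}.

\section{Differential operators and traces}\label{sec:operators}

\subsection{Orders and commutators}

Let $\Bbbk$ be a commutative $\Q$-algebra and
$P=\Bbbk[y_1,\ldots,y_N]$. Every $\Bbbk$-linear operator on $P$ is a
unique, possibly infinite, sum $\sum_\alpha p_\alpha(y)\partial^\alpha$.
For real $k$, let $\D_k$ consist of the sums restricted to
$|\alpha|\le k$. Then $\D_j\D_k\subseteq\D_{j+k}$. The commutator
with $y_i$ differentiates such a sum with respect to the symbol
$\partial_i$. Hence, for $k\ge0$,
\begin{equation}\label{eq:order}
 T\in\D_k\quad\Longleftrightarrow\quad
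 [T,y_i]\in\D_{k-1}\ \text{ for all }i.
\end{equation}

Say that a series of operators $T=\sum_mT_m\eta^m$ has \emph{slope at
most $\lambda$} if $T_m\in\D_{\lambda m}$ for all $m$. These series
form a ring, which is preserved by invertible linear changes of the
variables. For example, put $\vartheta_i=y_i\partial_i$. If
$\vartheta$ is an integral combination of the $\vartheta_i$, then
$q^\vartheta=\sum_m\binom\vartheta m\eta^m$ has slope at most one.

\begin{lemma}[Commutator estimate]\label{lem:commutator}
Let $e\ge1$, and let $U_i,U_i'$ be series of slope at most one, both
congruent to multiplication by $y_i$ modulo $\eta^e$. If $TU_i=U_i'T$
for $1\le i\le N$, then $T$ has slope at most $\lambda=1+1/e$.
\end{lemma}
\begin{proof}
The coefficient of $\eta^m$ in the relation is
\[
 [T_m,y_i]=\sum_{a=e}^m\bigl(U'_{i,a}T_{m-a}-T_{m-a}U_{i,a}\bigr).
\]
By induction on $m$, each summand has order at most
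$a+\lambda(m-a)=\lambda m-a/e\le\lambda m-1$. Apply \eqref{eq:order}.
\end{proof}

\subsection{Traces of substitutions}

For an $N\times N$ matrix $C$, let $\Gamma(C)$ be the substitution
$y_j\mapsto\sum_iC_{ij}y_i$, so that $\Gamma(CC')=\Gamma(C)\Gamma(C')$.
If $T$ preserves degree, let $\Tr_vT$ be the series whose coefficient
of $v^d$ is the trace of $T$ in degree $d$. MacMahon's identity is
\[
 \Tr_v\Gamma(C)=\det(1-vC)^{-1}.
\]
It is clear for diagonalizable complex matrices, and therefore holds
over every commutative ring.

\begin{lemma}\label{lem:trace}
If $D\in\D_k$ preserves degree, then $\det(1-vC)\Tr_v(\Gamma(C)D)$ is
a polynomial of degree at most $k$, over $\Bbbk[v]$, in the entries of
$(1-vC)^{-1}$.
\end{lemma}
\begin{proof}
The operator $D$ is a $\Bbbk$-linear combination of products
$y_{i_1}\partial_{j_1}\cdots y_{i_l}\partial_{j_l}$ with $l\le k$, so
assume it is one of them. Adjoin commuting variables with
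$\epsilon_1^2=\cdots=\epsilon_l^2=0$. For a matrix unit $E_{ij}$, one
has $\Gamma(1+\epsilon_aE_{ij})=1+\epsilon_ay_i\partial_j$. Thus $D$
is the coefficient of $\epsilon_1\cdots\epsilon_l$ in $\Gamma(1+E)$,
where $1+E=\prod_a(1+\epsilon_aE_{i_aj_a})$. MacMahon's identity gives
\[
 \det(1-vC)\Tr_v\Gamma\bigl(C(1+E)\bigr)
 =\det\bigl(1-(1-vC)^{-1}vCE\bigr)^{-1}.
\]
Any product of $l+1$ entries of $E$ vanishes, so the right side has
degree at most $l$ in the entries of $(1-vC)^{-1}$.
\end{proof}

\subsection{Specialization at large colors}

We use the usual identity principle in the following form; compare
\cite[Section~6.1]{Fang26}.

\begin{lemma}\label{lem:identity}
Let $G\in\Q[[z-1,\eta]]$. Suppose that, for each $M$, its value at
$z=q^{n+2r}$ is divisible by $\eta^M$ for all large $r$. Then $G=0$.
\end{lemma}
\begin{proof}
Otherwise let $H(z-1,\eta)$ be its lowest homogeneous part, of degree
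$d$. At $z=q^{n+2r}$ the coefficient of $\eta^d$ is $H(n+2r,1)$, which
is nonzero for large $r$.
\end{proof}

\section{Symmetric-color braid operators}\label{sec:braid}

From now on, put
\[
 b=n-1,\qquad Q=q^2,\qquad \Bbbk=\Q[z^{\pm1}],\qquad
 t=q^{-n}z\in\Bbbk[[\eta]].
\]
Specialization \emph{at color $r$} means $z=q^{n+2r}$, that is,
$t=Q^r$.

\subsection{The cabled trace}

Let $V$ have basis $e_0,\ldots,e_b$ over $\Q((\eta))$, and define
\[
 \check R(e_i\otimes e_j)=
 \begin{cases}
 e_j\otimes e_i,&i\le j,\\
 Q\,e_j\otimes e_i+(1-Q)\,e_i\otimes e_j,&i>j,
 \end{cases}
 \qquad \mu e_i=Q^ie_i.
\]
The inverse of $\check R$ is obtained by inverting $Q$ and reversing
the order of the letters $e_i$. Letting the braid generators act by
$\check R$ gives the standard $U_q(\mathfrak{sl}_n)$ braiding on the
tensor powers of $V$ \cite{Jimbo86}, up to a scalar and a diagonal
change of basis: multiply each word by $q$ to the power of its number
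of inversions. The weight in the quantum trace over a right-hand
strand is $Q^{-b/2}\mu$. The opposite crossing convention only replaces
$K$ by its mirror image, which does not affect Theorem~\ref{thm:main}.

The image of $\check R-1$ is spanned by the vectors
$e_i\otimes e_j-e_j\otimes e_i$. The $r$th quantum symmetric power,
viewed as a quotient of $V^{\otimes r}$, is therefore the space $W$ of
ordinary homogeneous polynomials of degree $r$ in $e_0,\ldots,e_b$.
Crossings of parallel cables descend to this quotient by the braid
relations, and $\mu$ acts on every letter. Write $\mathsf R$ for the
crossing of two $r$-cables on $W\otimes W$. The \emph{height} of a
monomial is the number of its letters other than $e_0$.

Let $K$ be the closure of a braid word $\gamma$ with $s$ strands and
writhe $w$, and let $\mathsf R_\gamma$ be its action on
$W^{\otimes s}$. Its permutation is an $s$-cycle, so
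$f=b(w-s+1)/2$ is an integer. Let $\tau_{r,d}$ be the sum of the
diagonal entries of $\mu\mathsf R_\gamma$ over the tensor products of
monomials with total height $d$ and first factor $e_0^r$.

\begin{lemma}\label{lem:cable}
One has $J_r=Q^{rf}\sum_d\tau_{r,d}$, and $\tau_{r,d}$ is divisible by
$\eta^M$ whenever $d\ge s^2M$.
\end{lemma}
\begin{proof}
The braiding on $W$, corrected for framing, is $\kappa\mathsf R$ for a
scalar $\kappa$. By the Reshetikhin--Turaev construction \cite{RT90},
its quantum trace over the last $s-1$ strands is $J_r$ times the
identity. Evaluating on $e_0^r$ gives
\[
 J_r=\kappa^wQ^{-rb(s-1)/2}\sum_d\tau_{r,d}.
\]
For the unknot $\gamma=\sigma_1$ the sum is one, because
$\mathsf R(e_0^r\otimes\omega)=\omega\otimes e_0^r$ for all
$\omega\in W$. Hence $\kappa=Q^{rb/2}$, proving the first assertion.

Write each $\check R^{\pm1}$ in the cabled braid as the flip plus
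$\eta$ times a matrix over $\Z[[\eta]]$, and expand. In a term that
uses the second summand $l$ times, the height carried by each cable
changes by at most $l$ from one end of the braid to the other. For a
contribution to $\tau_{r,d}$, start at the first position, whose height
is zero, and follow the $s$-cycle. Every position has height at most
$sl$, so $d\le s^2l$.
\end{proof}

\subsection{An auxiliary strand}

Let $L^\pm:V\otimes W\to W\otimes V$ move one strand across a cable,
using $\check R^{\pm1}$ at each crossing, and write
$L^\pm(e_j\otimes\omega)=\sum_iL^\pm_{ij}\omega\otimes e_i$. For a
monomial $e^a=e_0^{a_0}\cdots e_b^{a_b}$, put $a_{<i}=\sum_{k<i}a_k$.
Then $L^+_{ij}=0$ for $i>j$, and
\begin{equation}\label{eq:L}
 L^+_{jj}e^a=Q^{a_{<j}}e^a,\qquad
 L^+_{ij}e^a=Q^{a_{<i}}(1-Q^{a_i})\,\frac{e_j}{e_i}\,e^a\quad(i<j).
\end{equation}
To see this, represent $e^a$ by its increasing word. The moving letter
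passes each smaller letter with weight $Q$, or is exchanged for it
with weight $1-Q$. After one exchange it meets no smaller letter.
Summing over the $a_i$ places where it can be exchanged for $e_i$
gives \eqref{eq:L}. The entries of $L^-$ follow by inverting $Q$ and
reversing the order.

We remove the letter $e_0$ from these formulas by the surjection
\[
 \pi:\Q((\eta))[y_1,\ldots,y_b]\longrightarrow W,\qquad
 \pi(y^a)=\prod_{k=0}^{|a|-1}(1-Q^{r-k})\cdot
          e_0^{r-|a|}e_1^{a_1}\cdots e_b^{a_b}.
\]
It is injective in degrees at most $r$ and zero in higher degrees. We
also write $\pi$ for its tensor powers. By \eqref{eq:L}, at color $r$
one has $L^\pm_{ij}\pi=\pi\ell^\pm_{ij}$, where
\begin{align*}
 \ell^+_{00}&=1,&
 \ell^+_{0j}&=y_j\quad(j>0),\\
 \ell^+_{jj}&=tQ^{-\vartheta_{\ge j}}\quad(j>0),&
 \ell^+_{ij}&=t\,\frac{y_j}{y_i}(1-Q^{\vartheta_i})
              Q^{-\vartheta_{\ge i}}\quad(0<i<j),\\
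 \ell^-_{jj}&=Q^{-\vartheta_{>j}}\quad(j\ge0),&
 \ell^-_{ij}&=\frac{y_j}{y_i}(1-Q^{-\vartheta_i})
              Q^{-\vartheta_{>i}}\quad(0<j<i).
\end{align*}
Here $\vartheta_{\ge j}$ and $\vartheta_{>j}$ are partial sums of
$\vartheta_1,\ldots,\vartheta_b$. The entries $\ell^+_{ij}$ with $i>j$
and $\ell^-_{ij}$ with $i<j$ are zero, and we do not need
$\ell^-_{i0}$ for $i>0$. All these series are defined over $\Bbbk$,
independently of $r$. They have slope at most one, since
$y_i^{-1}\vartheta_i=\partial_i$ and $\binom{\pm2\vartheta_i}m$ is
divisible by $\vartheta_i$ for $m\ge1$.

Now let the strand cross two cables, entering as $e_j$ with
$1\le j\le b$ and leaving as $e_0$. For signs $\varepsilon,\varepsilon'$,
this matrix entry lifts to the series
\[
 \Lambda_j^{\varepsilon\varepsilon'}
 =\sum_{k=0}^b\ell^\varepsilon_{kj}\otimes\ell^{\varepsilon'}_{0k}
\]
of operators on $\Bbbk[y,y']$, where $y'$ denotes the variables of the
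second cable. It raises degree by one and has slope at most one.
Modulo $\eta$,
\begin{equation}\label{eq:constant-terms}
 \Lambda_j^{++}\equiv y_j+zy_j',\qquad
 \Lambda_j^{-+}\equiv y_j',\qquad
 \Lambda_j^{+-}\equiv y_j.
\end{equation}
Form the two lists of $2b$ operators
\[
 (U_i)=(\Lambda^{++}_1,\ldots,\Lambda^{++}_b,
        \Lambda^{-+}_1,\ldots,\Lambda^{-+}_b),\qquad
 (U_i')=(\Lambda^{++}_1,\ldots,\Lambda^{++}_b,
        \Lambda^{+-}_1,\ldots,\Lambda^{+-}_b),
\]
and let bars denote the operators they induce on $W\otimes W$ at color
$r$. On $V\otimes W\otimes W$, composing from right to left, we have
the braid relations
\[
 \sigma_1(\sigma_2\sigma_1)=(\sigma_2\sigma_1)\sigma_2,\qquad
 \sigma_1(\sigma_2\sigma_1^{-1})=(\sigma_2^{-1}\sigma_1)\sigma_2.
\]
Their entries from $e_j$ to $e_0$ say exactly that
\begin{equation}\label{eq:intertwine}
 \mathsf R\,\overline U_i=\overline U_i'\,\mathsf R
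 \qquad(1\le i\le2b).
\end{equation}

\subsection{The crossing with a free color}

Let $g$ be the Burau substitution
\[
 g(y_j)=(1-z)y_j+zy_j',\qquad g(y_j')=y_j\qquad(1\le j\le b).
\]
By \eqref{eq:constant-terms}, it sends the constant term of $U_i$ to
that of $U_i'$.

\begin{proposition}\label{prop:crossing}
There is a degree-preserving series $T=gS$ on $\Bbbk[y,y']$, with
$S\equiv1\pmod\eta$ and $S$ of slope at most two, such that
$\mathsf R\pi=\pi T$ at every color $r$.
\end{proposition}
\begin{proof}
The constant terms of the $U_i$ form a $\Bbbk$-basis of the linear
forms. The vectors
$U^\alpha1=U_1^{\alpha_1}\cdots U_{2b}^{\alpha_{2b}}1$ with
$|\alpha|=d$ therefore form a $\Bbbk[[\eta]]$-basis in degree $d$.
Define
\[
 T(U^\alpha1)=(U')^\alpha1.
\]
Then $T\equiv g\pmod\eta$. Since $\mathsf R$ fixes $\pi(1)$,
\eqref{eq:intertwine} shows that $\mathsf R\pi=\pi T$ at color $r$.
Using \eqref{eq:intertwine} again, we get $\pi(TU_i-U_i'T)=0$ at color
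$r$. As $\pi$ is injective in degrees at most $r$, each matrix entry
of $TU_i-U_i'T$ vanishes at all large colors. It is zero by
Lemma~\ref{lem:identity}.

Thus $S=g^{-1}T$ satisfies $SU_i=(g^{-1}U_i'g)S$, and $U_i$ and
$g^{-1}U_i'g$ have the same constant term. Take these constant terms
as variables and apply Lemma~\ref{lem:commutator} with $e=1$.
\end{proof}

\section{Alexander denominators}\label{sec:alexander}

A polynomial in $\Q[u]$ that lies in $\Z[[u]]$ lies in $\Z[u]$. Since
$R_m,A_m\in\Z[[u]]$, it suffices to prove
\begin{equation}\label{eq:rational-goal}
 R_m\in\delta_K^{-b-2m}\Q[u],\qquad A_0=R_0=\delta_K^{-b},\qquad
 R_m-A_m\in\delta_K^{-b-2m+1}\Q[u]
\end{equation}
in order to obtain \eqref{eq:main-bound} and \eqref{eq:main-congruence}.

\subsection{The full expansion}

\begin{proposition}\label{prop:full}
One has $R_m\in\delta_K^{-b-2m}\Q[u]$ and $R_0=\delta_K^{-b}$.
\end{proposition}
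\begin{proof}
Take $s$ groups of $b$ variables, and let $T_\gamma$ be the product of
the operators $T^{\pm1}$ prescribed by $\gamma$. Lift $\mu$ to
$Q^{\sum_jj\vartheta_j}$ in each group. Consider the products
$\Gamma(C)S$, where $C$ is invertible and $S\equiv1\pmod\eta$ preserves
degree and has slope at most two. They form a group, which contains
$\mu$ and, by Proposition~\ref{prop:crossing}, every crossing. Hence
\[
 \mu T_\gamma=\Gamma(\mathsf B\otimes1_b)\sum_{m\ge0}D_m\eta^m,
 \qquad D_0=1,\quad D_m\in\D_{2m},
\]
where $\mathsf B$ is the $s\times s$ unreduced Burau matrix of $\gamma$.

Let $p=\operatorname{diag}(0,1,\ldots,1)$, so that
$\Gamma(p\otimes1_b)$ sets the first group of variables to zero. Put
\[
 Z=\Tr_v\bigl(\Gamma(p\otimes1_b)\,\mu T_\gamma\bigr),\qquad
 \chi(z,v)=\det(1-vp\mathsf B).
\]
For $C=p\mathsf B\otimes1_b$, the determinant of $1-vC$ is $\chi^b$,
while the entries of its inverse have denominator $\chi$.
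Lemma~\ref{lem:trace} gives
\begin{equation}\label{eq:Z}
 [\eta^m]Z\in\chi^{-b-2m}\Bbbk[v],\qquad [\eta^0]Z=\chi^{-b}.
\end{equation}

At $z=1$, the matrix $\mathsf B$ is an $s$-cycle, so $p\mathsf B$ is
nilpotent and $\chi(1,v)=1$. Therefore $Z\in\Q[v][[z-1,\eta]]$, and we
may define $\mathcal L=t^fZ|_{v=1}$. The value $\chi(z,1)$ is a
principal minor of size $s-1$ of the Alexander matrix $1-\mathsf B$.
By the Burau formula \cite[Chapter~3]{Birman74}, it equals
$\Delta_K(z)$ up to a factor $\pm z^k$. Thus
$[\eta^m]\mathcal L\in\Delta_K^{-b-2m}\Bbbk$, and
$[\eta^0]\mathcal L$ is $\Delta_K^{-b}$ times a signed power of $z$.

It remains to identify $\mathcal L$. In total degree $d\le r$, the map
$\pi$ is an isomorphism that rescales monomials. So $[v^d]Z$
specializes to $\tau_{r,d}$ at color $r$. Fix $M$. Modulo
$(z-1,\eta)^M$, the series $Z$ is a polynomial in $v$. If $r$ exceeds
both its degree and $s^2M$, Lemma~\ref{lem:cable} gives
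\[
 \mathcal L(q^{n+2r},\eta)\equiv Q^{rf}\sum_{d\le r}\tau_{r,d}
 \equiv J_r\pmod{\eta^M}.
\]
The series $F(z+z^{-1};q)$ also specializes to $J_r$. By
Lemma~\ref{lem:identity},
\[
 [\eta^m]\mathcal L=R_m(z+z^{-1}-2).
\]
The Laurent polynomial $\Delta_K^{b+2m}[\eta^m]\mathcal L$ is
consequently invariant under $z\mapsto z^{-1}$, and hence is a
polynomial in $u=z+z^{-1}-2$. For $m=0$ it is an invariant signed
power of $z$ with value $R_0(0)=c_0=1$, so it equals one.
\end{proof}

\begin{remark}
The construction also gives integral numerators for $R_m$ directly.
The matrices of $T^{\pm1}$ have entries in $\Z[z^{\pm1}][[\eta]]$, so
the polynomials $\chi^{b+2m}[\eta^m]Z$ in \eqref{eq:Z} have integer
coefficients.
\end{remark}

\subsection{The Newton coefficients}

\begin{proposition}\label{prop:newton}
One has $A_0=R_0$ and $R_m-A_m\in\delta_K^{-b-2m+1}\Q[u]$ for $m\ge1$.
\end{proposition}
\begin{proof}
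Define a series $\Phi=\sum_a\Phi_a\eta^a$ of operators on $\Q[u]$ by
$\Phi(u^k)=B_k^{(n)}(2+u)$, and put
\[
 \nu=q^{n+2\vartheta}+q^{-n-2\vartheta}-2,\qquad \vartheta=u\partial_u.
\]
The series $\nu$ has slope at most one and is divisible by $\eta^2$.
The recursion $B_{k+1}^{(n)}=(X-x_k^{(n)})B_k^{(n)}$ reads
$\Phi(u+\nu)=u\Phi$. Lemma~\ref{lem:commutator} with $e=2$ shows that
$\Phi_a$ has order at most $3a/2$. Also $\Phi_0=1$ and $\Phi_1=0$.
Differential operators act continuously on $\Q[[u]]$, so the
definition of $F$ gives
\[
 R_m-A_m=\sum_{a=2}^m\Phi_aA_{m-a}.
\]
Assume inductively that $A_j\in\delta_K^{-b-2j}\Q[u]$ for $j<m$. Each
derivative costs one power of $\delta_K$, so the $a$th summand has
denominator exponent at most
\[
 b+2(m-a)+\tfrac32a\le b+2m-1.
\]
This proves the assertion for $m$. Together with
Proposition~\ref{prop:full}, it gives $A_m\in\delta_K^{-b-2m}\Q[u]$
and continues the induction.
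\end{proof}

\subsection{Sharpness for the trefoil}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:full} and~\ref{prop:newton} establish
\eqref{eq:rational-goal}. For sharpness we count degrees as in
\cite[Section~9.3]{Fang26}. The trefoil has $\delta_K=1+u$. For one
of its two chiralities, the formula of Chen, Liu and Zhu
\cite[Theorem~1.2]{CLZ21}, in the form given in
\cite[Section~9.2]{FZ26a}, is
\[
 c_k=(-1)^kq^{k(2n+k-1)}\prod_{j=1}^{n-2}\frac{\{k+j\}}{\{j\}}.
\]
The coefficient of $\eta^a$ in the product over $j$ is a polynomial in
$k$ of degree at most $n-2+a$, with equality for $a=0$. The coefficient
of $\eta^a$ in the power of $q$ is $\binom{k(2n+k-1)}a$, of degree
exactly $2a$. Hence $(-1)^k[\eta^m]c_k$ is a polynomial in $k$ of
degree exactly $n-2+2m$. Its generating function shows that $A_m$ has
a pole of order exactly $n-1+2m$ at $u=-1$. By
Proposition~\ref{prop:newton}, so does $R_m$. The mirror image has the
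inverse power of $q$, and the same count applies.
\end{proof}

\section{The Habiro boundary}\label{sec:boundary}

In this section $n\ge0$ and $u=X-a_n$. Put $d_j=\{j\}\{n+j\}$, so that
\[
 P_k:=B_k^{(n+2)}=\prod_{j=1}^k(u-d_j),\qquad B_{k+1}^{(n)}=uP_k.
\]

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
For fixed $h$, the ideals $(u^h,P_k)$ and $(u^h,(q;q)_m)$ of $R[u]$
are cofinal. Indeed, Gaussian binomial coefficients are polynomials,
so $(q;q)_m$ divides any product of $m$ consecutive $d_j$. Splitting
$P_{hm}$ into $h$ blocks gives
\[
 P_{hm}\in(u,(q;q)_m)^h\subseteq(u^h,(q;q)_m).
\]
Conversely, $P_k(0)^h\in(u,P_k)^h\subseteq(u^h,P_k)$. This element
divides $(q;q)_m$ for large $m$, because $\{j\}$ divides $1-q^i$
whenever $2j\mid i$.

Since $P_k(0)\ne0$, the sequences
\[
 0\longrightarrow R[u]/(P_k)\xrightarrow{\ u^h\ }R[u]/(P_k)
 \longrightarrow R[u]/(u^h,P_k)\longrightarrow0
\]
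are exact. The transition maps are surjective, so the inverse limit is
exact as well. By cofinality it gives
$\C_{n+2}/u^h\C_{n+2}\simeq\HH[u]/(u^h)$. The case $h=1$ is the
surjection onto $\HH$, and the limit over $h$ identifies the
completion.

If an element lies in every $u^h\C_{n+2}$, its value at $u=d_j$ is
divisible by every power of the nonunit $d_j$, and so vanishes. Its
remainder modulo $P_k$ then has $k$ distinct roots and degree less
than $k$. Thus the element is zero. Finally, $(u)\cap(P_k)=(uP_k)$
gives
\[
 R[u]/(uP_k)\simeq R\times_{R[u]/(u,P_k)}R[u]/(P_k),
\]
and the inverse limit is $\C_n\simeq R\times_\HH\C_{n+2}$.
\end{proof}

\end{document}
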